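\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\De}{\Delta}
\newcommand{\cov}{\vartriangleleft}
\newcommand{\ol}{\overline}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathcal{W}}

\title{Special partial matchings, brackets, and suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a special partial matching on a finite poset $P$ with $\hat0$ and $\hat1$, where $M(\hat1) \neq \hat0$.
We show that the proper part of $P$ is PL homeomorphic to the cone over the interval $(\hat0,M(\hat1))$ if $M$ fixes $\hat0$, and to the suspension of that interval otherwise.
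The homeomorphism comes from pairing brackets in multichains.
This gives a short and elementary proof of the results of Abdallah, Hansson, and Hultman on the topology of such posets, including the theorem that open intervals in pircons are PL balls or spheres.
\end{abstract}

\maketitle

\section{Introduction} \label{se:intro}

Brenti's special matchings~\cite{Brenti} abstract the way in which a simple reflection acts on a lower Bruhat interval.
They have strong topological consequences.
If an eulerian poset has a special matching $M$ and the interval $(\hat0,M(\hat1))$ is a PL sphere, then the whole proper part is a PL sphere.
This goes back to Dyer~\cite{Dyer} and du Cloux~\cite{du_Cloux}, and Reading~\cite{Reading} found another proof; see the account in \cite[Section~4]{Hultman}.
It implies that the open intervals in Marietti's zircons~\cite{Marietti} are PL spheres.

Allowing fixed points leads to the special partial matchings (SPMs) of Abdallah and Hultman~\cite{A-H}, and from zircons to pircons.
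Abdallah, Hansson, and Hultman~\cite[Theorem~6.1]{A-H-H} proved that an SPM $M$ carries the property of being a PL ball or sphere from $(\hat0,M(\hat1))$ to $(\hat0,\hat1)$, and they determined which of the two occurs.
They deduced that open intervals in pircons are PL balls or spheres \cite[Theorem~6.4]{A-H-H}.
Their proof, the only one that we know of in this generality, extends Reading's.
The poset is built from the product of $[\hat0,M(\hat1)]$ and a two-element chain by ``clean zippings'' and ``removals'', and the topology is followed through every step.
This calls for discrete Morse theory, Whitehead's theorem on collapsible manifolds, Newman's theorem, Reading's zipping theorem, and several results on gluing and exchanging PL balls.

We give a proof which uses none of these tools.
Instead, we write down a single map which shows that $(\hat0,\hat1)$ is PL homeomorphic to the cone over, or the suspension of, $(\hat0,M(\hat1))$.
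This is Theorem~\ref{th:suspension}. It needs no assumption on the topology of the smaller interval, and both results of \cite{A-H-H} follow in full.

The idea is to read a multichain as a string of brackets, an element being opening or closing according to whether $M$ moves it down or up.
Applying $M$ to the first unpaired opening bracket produces a new multichain.
Iterating, one splits the multichains in $(\hat0,\hat1)$ into lines or half-lines, one for each multichain in $(\hat0,M(\hat1))$.
Multichains are the integer points of the infinite cone over the order complex, and the splitting is given by a piecewise linear formula, so a PL homeomorphism results.

The bracket rule is classical.
It is Greene and Kleitman's~\cite{G-K} construction of symmetric chains in boolean lattices, also familiar as the signature rule for crystals.
Our operators on multichains are modelled on Littelmann's root operators~\cite{Littelmann}, which reflect a part of a weighted chain in the Bruhat order, and applying $M$ to all unpaired opening brackets at once is a version of the Pitman transform; see Biane, Bougerol, and O'Connell~\cite{B-B-O}.
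For the product of a poset and a two-element chain, a homeomorphism with the suspension is due to Walker~\cite{Walker}.
Our contribution is the observation that such operators exist for every SPM and determine the PL type of the order complex.

The paper is organised as follows.
Section~\ref{se:prel} fixes notation.
In Section~\ref{se:tool}, we show how to pass from a bijection of integer points to a PL homeomorphism, and in Section~\ref{se:brackets}, we recall the bracket rule.
The bijection is constructed in Section~\ref{se:spm}, and the main results are deduced in Section~\ref{se:main}.

\section{Preliminaries} \label{se:prel}

\subsection{Posets}

We write $x \cov y$ if $y$ covers $x$.
The symbols $\hat0$ and $\hat1$ always stand for a minimum and a maximum, and $\ol{P}=P-\{\hat0,\hat1\}$.
A \emph{multichain} in a poset $Q$ is a word $x_1 \cdots x_k$, $k \geq 0$, with letters $x_1 \leq \cdots \leq x_k$ from $Q$.
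Let $\W(Q)$ be the set of multichains in $Q$, and let $\De(Q)$ be the \emph{order complex}, whose faces are the chains.
For an open interval, we abbreviate these to $\W(x,y)$ and $\De(x,y)$; this notation presupposes $x<y$.

\subsection{Simplicial complexes}

All complexes are finite and contain the empty face. For a complex $\De$ with vertex set $V$, put
\[
K(\De)=\{v \in \R_{\geq 0}^V \mid \text{the support of $v$ is a face of $\De$}\}.
\]
Writing $|v|$ for the sum of the coordinates of $v$, we realise $\De$ as the polyhedron $\|\De\|=\{v \in K(\De) \mid |v|=1\}$.
A multichain is determined by the multiplicities of its letters. In this way, we identify $\W(Q)$ with the set of integer points of $K(\De(Q))$.

The \emph{cone} $C\De$ is the join of $\De$ with one point, and the \emph{suspension} $\Sigma\De$ is its join with two isolated points. Thus
\begin{equation} \label{eq:cones}
\begin{aligned}
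K(C\De) &= K(\De) \times \R_{\geq 0}, \\
K(\Sigma\De) &= K(\De) \times \{(s,t) \in \R_{\geq 0}^2 \mid st=0\}.
\end{aligned}
\end{equation}

\subsection{PL topology}

Complexes $\De$ and $\De'$ are \emph{PL homeomorphic} if some bijection $\|\De\| \to \|\De'\|$ is affine on every simplex of some simplicial subdivision of $\De$.
A \emph{PL $d$-ball} is a complex PL homeomorphic to the $d$-simplex, and a \emph{PL $d$-sphere} is one PL homeomorphic to the boundary of the $(d+1)$-simplex.
The complex $\{\emptyset\}$ is the $(-1)$-sphere.
We need only two basic facts, for which see \cite[Chapter~I]{Hudson}; the first is also a case of \cite[Proposition~2.23]{R-S}.

\begin{Lemma} \label{le:PL}
${}$
\begin{itemize}
\item[(i)] If $\De$ is a PL $d$-ball, then $C\De$ and $\Sigma\De$ are PL $(d+1)$-balls.
If $\De$ is a PL $d$-sphere, then $C\De$ is a PL $(d+1)$-ball and $\Sigma\De$ is a PL $(d+1)$-sphere.
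\item[(ii)] The link of a face in a PL sphere is a PL sphere. The link of a face in a PL ball is a PL ball or a PL sphere.
\end{itemize}
\end{Lemma}

Part (ii) applies to intervals. If $x<y$ in a finite poset $P$ with $\hat0$ and $\hat1$, then $\De(x,y)$ is a link in $\De(\ol{P})$: take a maximal chain in $[\hat0,x]$ together with one in $[y,\hat1]$, and omit $\hat0$ and $\hat1$.

\section{A PL topological tool} \label{se:tool}

Call a map $\R^V \to \R^{V'}$ \emph{tropical} if each of its components can be built from linear forms with integer coefficients by finitely many sums, differences, and maxima.
The following lemma is routine; its last step is the usual pseudo-radial projection (cf.\ \cite[Chapter~2]{R-S}).

\begin{Lemma} \label{le:tool}
Let $\De$ and $\De'$ be complexes with vertex sets $V$ and $V'$.
If a tropical map $\Phi: \R^V \to \R^{V'}$ sends the integer points of $K(\De)$ bijectively to those of $K(\De')$, then $\De$ and $\De'$ are PL homeomorphic.
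\end{Lemma}

\begin{proof}
The map $\Phi$ is continuous, satisfies $\Phi(\lambda v)=\lambda\Phi(v)$ for $\lambda \geq 0$, and is given by an integer matrix on each closed region of some finite arrangement of rational hyperplanes through the origin.
Cut the simplices of $\|\De\|$ along these hyperplanes and subdivide barycentrically.
The result is a simplicial subdivision $\Gamma$ with rational vertices such that $\Phi$ is given by an integer matrix on the cone $K_\sigma$ spanned by any $\sigma \in \Gamma$.

By homogeneity, $\Phi$ is a bijection between the rational points of $K(\De)$ and those of $K(\De')$, and these are dense in the respective sets.
The image $\Phi(K(\De))$ is closed, being a finite union of polyhedral cones. Hence $\Phi(K(\De))=K(\De')$.
Moreover, for $\sigma,\tau \in \Gamma$,
\[
\{(v,v') \in K_\sigma \times K_\tau \mid \Phi(v)=\Phi(v')\}
\]
is a rational polyhedral cone. Its rational points satisfy $v=v'$, so all its points do.
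Thus $\Phi: K(\De) \to K(\De')$ is a bijection.

In particular, $|\Phi(a)|>0$ for every vertex $a$ of $\Gamma$.
Let $\rho$ be the bijection of $K(\De)$ which is linear on each $K_\sigma$ and sends each vertex $a$ to $a/|\Phi(a)|$.
Then $\Phi \circ \rho: K(\De) \to K(\De')$ is a bijection which is linear on each $K_\sigma$.
It preserves coordinate sums, because it does so on the vertices of $\Gamma$.
Hence it restricts to a PL homeomorphism $\|\De\| \to \|\De'\|$.
\end{proof}

\section{Brackets} \label{se:brackets}

Consider a word $w$ in which every letter is declared \emph{opening}, \emph{closing}, or \emph{neutral}.
Pair the letters as one pairs brackets: scanning from right to left, pair each opening letter with the nearest closing letter to its right which is still unpaired, if there is one.
The opening and closing letters that remain unpaired are called \emph{free}.
Let $\alpha(w)$ and $\beta(w)$ be the numbers of free opening and free closing letters, respectively.
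The \emph{excess} $e(w)$ is the number of opening letters minus the number of closing letters, so $e(w)=\alpha(w)-\beta(w)$.
Note that whether an opening letter is free depends only on the letters to its right.

The next lemma is standard (cf.\ \cite{G-K}); we include a proof for completeness.

\begin{Lemma} \label{le:brackets}
${}$
\begin{itemize}
\item[(i)] The first free opening letter is not immediately preceded by an opening letter. The last free closing letter is not immediately followed by a closing letter.
\item[(ii)] If the first free opening letter is replaced by a closing letter, the pairs do not change and the new letter is the last free closing letter.
Conversely, if the last free closing letter is replaced by an opening letter, the pairs do not change and the new letter is the first free opening letter.
\item[(iii)] $\alpha(w)$ is the largest excess of a (possibly empty) suffix of $w$.
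\end{itemize}
\end{Lemma}

\begin{proof}
By the pairing rule, no pair encloses a free letter, and all free closing letters precede all free opening letters.
Hence, an opening letter immediately before a free letter is free, as is a closing letter immediately after one. This proves (i).

The free letters cut $w$ into blocks, in each of which all brackets are paired internally.
Altering the free letters does not affect the pairing, as long as the closing ones still precede the opening ones. This proves (ii).

Prepending a letter $x$ to $w$ increases $\alpha$ by one if $x$ is opening and $\beta(w)=0$, and otherwise leaves $\alpha$ unchanged.
In either case, $\alpha(xw)=\max\{\alpha(w),e(xw)\}$, and (iii) follows by induction.
\end{proof}

\section{Special partial matchings} \label{se:spm}

\begin{Defn}[\cite{A-H}] \label{de:spm}
Let $P$ be a finite poset with $\hat1$. An involution $M: P \to P$ is a \emph{special partial matching}, or \emph{SPM}, if
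\begin{itemize}
\item $M(\hat1) \cov \hat1$,
\item every $x \in P$ is equal to, covers, or is covered by $M(x)$, and
\item whenever $x \cov y$, either $M(x)=y$ or $M(x)<M(y)$.
\end{itemize}
It is a \emph{special matching} if, in addition, it has no fixed points.
\end{Defn}

We use the following form of the lifting property (cf.\ \cite[Lemma~4.2]{Brenti} and \cite[Lemma~5.2]{A-H-H}).

\begin{Lemma}[Lifting property] \label{le:lifting}
Let $M$ be an SPM on $P$, and let $x \leq y$.
\begin{itemize}
\item[(i)] If $M(y) \leq y$, then $M(x) \leq y$.
\item[(ii)] If $x \leq M(x)$, then $x \leq M(y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Induct on the size of $[x,y]$, the case $x=y$ being trivial.
For (i), choose $x \cov x' \leq y$. Either $M(x)=x' \leq y$, or $M(x)<M(x') \leq y$ by induction.
For (ii), choose $x \leq y' \cov y$. Either $M(y)=y' \geq x$, or $M(y)>M(y') \geq x$ by induction.
\end{proof}

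The next lemma will serve to tell balls from spheres.

\begin{Lemma} \label{le:fixed}
If an SPM $M$ on $P$ has a fixed point, then some open interval in $P$ has exactly one element.
\end{Lemma}

\begin{proof}
Let $x$ be maximal among the fixed points.
If $x \cov y$, then $M(y) \neq y$ and $x=M(x)<M(y)$, which forces $y \cov M(y)$.
Since $x \neq \hat1$, we may fix such a $y$.
Given $z \in (x,M(y))$, choose $x \cov y' \leq z$.
Then $y' \cov M(y')$ and $y' \leq M(y)$, so $y' \leq y$ by Lemma~\ref{le:lifting}(ii). Hence $y'=y$.
Now $y \leq z<M(y)$ gives $z=y$. Thus $(x,M(y))=\{y\}$.
\end{proof}

For the rest of this section, $P$ is a finite poset with $\hat0$ and $\hat1$, and $M$ is an SPM on $P$ with $c=M(\hat1) \neq \hat0$.
Declare $x \in P$ to be opening if $M(x)<x$, closing if $M(x)>x$, and neutral if $M(x)=x$.
Thus $\hat1$ is opening, $c$ is closing, and $\hat0$ is closing or neutral.

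For $w \in \W(\ol{P})$, let $\pi(w)$ be the word obtained by applying $M$ to every free opening letter and then erasing all occurrences of $\hat0$ and $c$.
Let $w_c$ be the multiplicity of $c$ in $w$, and define
\[
h(w)=\begin{cases} w_c-\alpha(w) & \text{if $M(\hat0) \neq \hat0$,} \\ \beta(w) & \text{if $M(\hat0)=\hat0$,} \end{cases}
\qquad
T=\begin{cases} \Z & \text{if $M(\hat0) \neq \hat0$,} \\ \N & \text{if $M(\hat0)=\hat0$,} \end{cases}
\]
where $\N=\{0,1,\ldots\}$.

\begin{Thm} \label{th:bijection}
The map $w \mapsto (\pi(w),h(w))$ is a bijection from $\W(\ol{P})$ to $\W(\hat0,c) \times T$.
\end{Thm}

\begin{proof}
Given $w \in \W(\ol{P})$, pad it to a multichain $\hat0^k w \hat1^l$ in $P$, where $k,l \geq 1$.
Since $\hat0$ is not opening and $\hat1$ is not closing, the padded word has the same pairs as $w$. In particular, every $\hat1$ is free.
Define
\begin{itemize}
\item $L(w)$ by applying $M$ to the first free opening letter of the padded word, and
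\item $R(w)$ by applying $M$ to the last free closing letter of the padded word, if there is one,
\end{itemize}
in both cases erasing all letters $\hat0$ and $\hat1$ afterwards. The choice of $k$ and $l$ is immaterial.

Both operations produce multichains.
Indeed, suppose $L$ lowers the letter $y$, and let $x$ be its left neighbour.
By Lemma~\ref{le:brackets}(i), $x$ is not opening, so $x \leq M(y)$ by Lemma~\ref{le:lifting}(ii).
Similarly, if $R$ raises $x$, then its right neighbour $y$ is not closing, so $M(x) \leq y$ by Lemma~\ref{le:lifting}(i).
By Lemma~\ref{le:brackets}(ii) (with $k,l \geq 2$), $L$ is a bijection from $\W(\ol{P})$ onto the domain of $R$, and $R$ is its inverse.
Hence $\W(\ol{P})$ is partitioned into \emph{strings}
\[
\ldots,\ R^2(w),\ R(w),\ w,\ L(w),\ L^2(w),\ \ldots,
\]
which continue to the left for as long as $R$ is defined.

Next we check that
\begin{equation} \label{eq:step}
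\pi(L(w))=\pi(w) \quad\text{and}\quad h(L(w))=h(w)+1.
\end{equation}
If $\alpha(w)>0$, then $L$ applies $M$ to a free opening letter $y \neq \hat1$; this decreases $\alpha$ by one and, as $M(y) \neq c$, does not change $w_c$.
If $\alpha(w)=0$, then $L(w)=wc$ and $\alpha$ remains zero.
In both cases, $\pi$ is unchanged and $w_c-\alpha(w)$ increases by one.
If $M(\hat0)=\hat0$, the free closing letter created by $L$ is not $\hat0$, so it is not erased and $\beta$ increases by one. This proves \eqref{eq:step}.

If $\hat0$ is closing, $R(w)$ is always defined. If $\hat0$ is neutral, $R(w)$ is defined precisely when $h(w)=\beta(w)>0$.
Therefore, by \eqref{eq:step}, $h$ maps each string bijectively onto $T$, while $\pi$ is constant on it.
It remains to show that $\pi$ induces a bijection from the set of strings to $\W(\hat0,c)$.

The word $w'=L^{\alpha(w)}(w)$ has no free opening letters.
Its last letter, if any, is therefore not opening, and by Lemma~\ref{le:lifting}(ii) it is at most $M(\hat1)=c$.
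Thus $w'=vc^j$ for some $v \in \W(\hat0,c)$ and $j \geq 0$, and $\pi(w)=\pi(w')=v$.
Further applications of $L$ append copies of $c$, so the string through $w$ contains $\pi(w)c^m$ for all large $m$.
Hence, strings with the same value of $\pi$ coincide.
Finally, let $v \in \W(\hat0,c)$ be arbitrary, with $m$ letters. Then $vc^m$ has no free opening letters, so $\pi(vc^m)=v$.
\end{proof}

\begin{Example}
Let $P$ be the Bruhat order on the symmetric group $S_3$, so that $\ol{P}$ consists of two atoms $a,b$ below two coatoms $c,z$.
Let $M$ interchange $\hat0$ with $a$, $b$ with $z$, and $c$ with $\hat1$. The bijection is
\begin{align*}
b^ic^j &\mapsto (b^i,\,j), & a^ic^j &\mapsto (a^{\min\{i,j\}},\,j-\max\{i-j,0\}), \\
b^iz^j &\mapsto (b^{i+j},\,-j), & a^iz^j &\mapsto (b^j,\,-i-j).
\end{align*}
For real $i,j \geq 0$, these formulas map the four quadrants of $K(\De(\ol{P}))$ onto four sectors which tile the plane $K(\De(\hat0,c)) \times \R$.
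\end{Example}

\section{Main results} \label{se:main}

\begin{Thm} \label{th:suspension}
Let $M$ be an SPM on a finite poset $P$ with $\hat0$ and $\hat1$, and assume that $c=M(\hat1) \neq \hat0$.
Then $\De(\ol{P})$ is PL homeomorphic to the cone $C\De(\hat0,c)$ if $M(\hat0)=\hat0$, and to the suspension $\Sigma\De(\hat0,c)$ otherwise.
\end{Thm}

\begin{proof}
We express $\pi$ and $h$ by tropical formulas.
Let $p_1,\ldots,p_n$ be a linear extension of $\ol{P}$, so that every multichain has the form $w=p_1^{w_1} \cdots p_n^{w_n}$.
Put $\varepsilon_i=1$, $-1$, or $0$ according to whether $p_i$ is opening, closing, or neutral.
By Lemma~\ref{le:brackets}(iii), the number of free opening letters of $w$ in the suffix $p_i^{w_i} \cdots p_n^{w_n}$ is
\[
\alpha_i(w)=\max_{i \leq j \leq n+1}\ \sum_{k=j}^n \varepsilon_k w_k \qquad (1 \leq i \leq n+1).
\]
Thus $\alpha(w)=\alpha_1(w)$ and $\beta(w)=\alpha_1(w)-\sum_k \varepsilon_k w_k$, so $h$ is tropical.
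If $p_i$ is opening, exactly $\alpha_i(w)-\alpha_{i+1}(w)$ of its copies are free.
Denoting the unit vectors of $\R^P$ by $\mathbf{e}_x$, we conclude that $\pi(w)$ is the projection of
\[
w+\sum_{i:\,\varepsilon_i=1}\big(\alpha_i(w)-\alpha_{i+1}(w)\big)\big(\mathbf{e}_{M(p_i)}-\mathbf{e}_{p_i}\big)
\]
onto the coordinates indexed by $(\hat0,c)$. Hence $\pi$ is tropical, too.

If $M(\hat0)=\hat0$, put $\Phi=(\pi,h)$. Otherwise, put
\[
\Phi=(\pi,\,\max\{h,0\},\,\max\{-h,0\}).
\]
By Theorem~\ref{th:bijection} and \eqref{eq:cones}, the tropical map $\Phi$ sends the integer points of $K(\De(\ol{P}))$ bijectively to those of $K(C\De(\hat0,c))$ or $K(\Sigma\De(\hat0,c))$, respectively.
Now apply Lemma~\ref{le:tool}.
\end{proof}

In the excluded case $M(\hat1)=\hat0$, there is no interval $(\hat0,M(\hat1))$ to consider: $P$ has two elements, and $\De(\ol{P})$ is the $(-1)$-sphere.

\begin{Thm}[{\cite[Theorem~6.1]{A-H-H}}] \label{th:main}
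Let $M$ be an SPM on a finite poset $P$ with $\hat0$ and $\hat1$.
\begin{itemize}
\item[(i)] When $\De(\hat0,M(\hat1))$ is a PL $d$-ball, $\De(\ol{P})$ is a PL $(d+1)$-ball.
\item[(ii)] When $\De(\hat0,M(\hat1))$ is a PL $d$-sphere, $\De(\ol{P})$ is a PL $(d+1)$-sphere if $M$ is a special matching, and a PL $(d+1)$-ball if it is not.
\end{itemize}
\end{Thm}

\begin{proof}
Theorem~\ref{th:suspension} and Lemma~\ref{le:PL}(i) give (i).
In (ii), they show that $\De(\ol{P})$ is a PL $(d+1)$-ball or sphere, and that it is a sphere if $M$ has no fixed points.
If $M$ has a fixed point, then some link in $\De(\ol{P})$ is a single point by Lemma~\ref{le:fixed}.
By Lemma~\ref{le:PL}(ii), $\De(\ol{P})$ is then not a PL sphere.
\end{proof}

\begin{Defn}[\cite{A-H-H}; cf.\ \cite{Marietti}]
Suppose that, for each non-minimal element $y$ of a poset $P$, the ideal $P_{\leq y}=\{x \in P \mid x \leq y\}$ is finite and has an SPM. Then $P$ is called a \emph{pircon}.
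If all these SPMs can be chosen to be special matchings, $P$ is a \emph{zircon}.
\end{Defn}

\begin{Thm}[{\cite[Theorem~6.4]{A-H-H}}] \label{th:pircon}
In a pircon $P$, each complex $\De(x,y)$, $x<y$, is a PL ball or a PL sphere. All of them are spheres if and only if $P$ is a zircon.
\end{Thm}

\begin{proof}
Let $m<y$ with $m$ minimal in $P$, and let $M$ be an SPM on $P_{\leq y}$.
Since $m \leq M(m)$, Lemma~\ref{le:lifting}(ii) shows that $M$ restricts to an SPM on $[m,y]$.
If $M(y)=m$, then $\De(m,y)$ is the $(-1)$-sphere.
Otherwise, by induction on the size of $[m,y]$, $\De(m,M(y))$ is a PL ball or sphere, and then so is $\De(m,y)$ by Theorem~\ref{th:main}.
In a zircon, we may use special matchings throughout, and only spheres arise.
An arbitrary $\De(x,y)$ is a link in $\De(m,y)$ for a minimal $m \leq x$, so Lemma~\ref{le:PL}(ii) extends both conclusions to all open intervals.

If $P$ is not a zircon, some $P_{\leq y}$ has an SPM with a fixed point $z$.
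Restrict it to $[m,y]$ for a minimal $m \leq z$. Lemma~\ref{le:fixed} then provides an open interval whose order complex is a $0$-ball.
\end{proof}

\begin{Remark}
The applications to twisted identities and quasiparabolic $W$-sets in \cite[Section~7]{A-H-H} consist in verifying that those posets are pircons and then invoking Theorem~\ref{th:pircon}.
They therefore need no PL topology beyond Lemmas~\ref{le:PL} and \ref{le:tool} either.
\end{Remark}

\end{document}
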